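\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\bb}[1]{\boldsymbol{#1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\Real}{\operatorname{Re}}

\title{A short proof of the strong Gaussian product inequality\\ by averaging over a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a centered Gaussian vector $(X_1,\ldots,X_n)$ with an arbitrary covariance matrix, the strong Gaussian product inequality of Ouimet and Greaves asserts that
\[
\EE\bigg[\prod_{j=1}^n |X_j|^{\alpha_j}\bigg] \geq \prod_{j=1}^n \EE\big[|X_j|^{\alpha_j}\big], \qquad \alpha_1,\ldots,\alpha_n > 0,
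\]
and that, if no variance is zero, equality characterizes independence. A short, self-contained proof of both assertions is given. It combines the inequality $e^q \geq 1+q$ with the mean value property of one explicit holomorphic function on the unit disc. The critical points, determinant identities and many-to-one change of variables of the earlier proofs are not needed. The inequality and its equality case are read off from a single identity, which holds whether or not the covariance matrix is singular.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Gaussian product inequality (GPI) has its origin in a question about products of linear forms. Ben\'itez, Sarantopoulos and Tonge \cite{BST} conjectured that any unit vectors $\bb{v}_1,\ldots,\bb{v}_n$ of a real Hilbert space satisfy
\begin{equation}\label{eq:polarization}
\sup_{\|\bb{u}\|=1} \prod_{j=1}^n |\langle \bb{v}_j,\bb{u}\rangle| \geq n^{-n/2}.
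\end{equation}
Frenkel \cite{Frenkel} noted that \eqref{eq:polarization} would follow if $\EE[\prod_j X_j^{2m}] \geq \prod_j \EE[X_j^{2m}]$ held for all centered Gaussian vectors and all positive integers $m$. Li and Wei \cite{LiWei} then conjectured the version with arbitrary positive exponents, now called the strong GPI. For many years only special cases were known; see \cite{HMP} for dimension three and \cite{GOR} for the history.

These questions were answered in 2026. Mart\'inez and Ortega-Moreno \cite{MOM1} proved \eqref{eq:polarization} in a strengthened form, of which Ambrus \cite{Ambrus} has since given an elementary proof. Ouimet and Greaves \cite{OG} proved the strong GPI and determined its equality case. Their argument inverts a rational map on each of the $2^n$ orthants and relies on identities among the Jacobians of the inverse branches. Mart\'inez and Ortega-Moreno \cite{MOM2} gave a variant in which these identities come from a dimension theorem of Orlik and Terao for hyperplane arrangements. Wang \cite{Wang} obtained complex, quaternionic and Wishart product inequalities from subharmonicity, and points out that this method does not cover real Gaussian vectors.

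The purpose of this note is to give a simpler proof of the full theorem of \cite{OG}. Two ideas of that paper are kept. The first is to write $|x|^{\alpha}$ as a mixture of the functions $\exp(-t^2/(2x^2))$. The second is to compare, by convexity, the resulting sum of squares with the quadratic form of the correlation matrix. The hard part, which is to evaluate the lower bound so obtained, is done here by rotating the complex vector $\bb{X} + \ii\bb{Y}$, where $\bb{Y}$ is an independent copy of $\bb{X}$. This rotation is borrowed from the work of Pillai and Meng \cite{PM} on ratios of Gaussian variables. No result of any of these papers is assumed.

Section~\ref{sec:main} contains the whole proof. Section~\ref{sec:connection} compares it with \cite{OG,MOM2,PM}, and Section~\ref{sec:consequences} records two by-products.

\section{Main result}\label{sec:main}

\begin{theorem}[Strong GPI]\label{thm:GPI}
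Every centered Gaussian vector $\bb{X} = (X_1,\ldots,X_n)$, degenerate or not, satisfies
\begin{equation}\label{eq:GPI}
\EE\bigg[\prod_{j=1}^n |X_j|^{\alpha_j}\bigg] \geq \prod_{j=1}^n \EE\big[|X_j|^{\alpha_j}\big]
\end{equation}
for all $\alpha_1,\ldots,\alpha_n > 0$. If no $X_j$ has variance zero, the two sides are equal exactly when $X_1,\ldots,X_n$ are independent.
\end{theorem}

\begin{proof}
A coordinate of variance zero makes both sides vanish. Otherwise, rescale the coordinates so that the covariance matrix $R$ has unit diagonal. Independence then means $R = I$. After discarding a null set, every $X_j$ is nonzero, and $X_k = R_{jk}X_j$ whenever $|R_{jk}| = 1$. For $\bb{t} \in (0,\infty)^n$ and $\e \geq 0$, put
\[
d_j = \frac{t_j}{X_j}, \qquad
\nu_{\e}(\rd\bb{t}) = \prod_j \frac{t_j^{\alpha_j-1}e^{-\e t_j}}{\Gamma(\alpha_j)}\,\rd t_j, \qquad
A = \sum_j \alpha_j.
\]
The substitution $t_j = |X_j|s_j$ gives
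\begin{equation}\label{eq:mixture}
\int e^{-\|\bb{d}\|^2/2}\,\rd\nu_0 = \prod_j \kappa_j |X_j|^{\alpha_j},
\end{equation}
where $\kappa_j \in (0,\infty)$ depends only on $\alpha_j$.

\medskip
\emph{A tangent line.} Let $q = \sum_{j<k} R_{jk}d_jd_k$, so that $\|\bb{d}\|^2 = \bb{d}^{\top}R\bb{d} - 2q$. The terms of $q$ with $|R_{jk}| = 1$ equal $t_jt_k/X_j^2 > 0$. Let $\mathcal{P}$ be the set of the remaining pairs $j<k$. Since $e^q \geq 1+q$,
\begin{equation}\label{eq:tangent}
e^{-\|\bb{d}\|^2/2} \geq g, \qquad \text{where} \quad
g = e^{-\bb{d}^{\top}R\bb{d}/2}\bigg(1 + \sum_{(j,k)\in\mathcal{P}} R_{jk}d_jd_k\bigg).
\end{equation}
If $R = I$, this is an equality. If $R \neq I$, then $q$ is a nonzero polynomial in $\bb{t}$ for each value of $\bb{X}$, so the inequality is strict for almost every $\bb{t}$. The next two steps show that
\begin{equation}\label{eq:key}
\EE\bigg[\int g\,\rd\nu_{\e}\bigg] = (1+\e)^{-A}, \qquad \e > 0.
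\end{equation}

\medskip
\emph{Integration in $\bb{t}$.} Fix $\e > 0$, let $\bb{Y}$ be an independent copy of $\bb{X}$, and set $\bb{Z} = \bb{X} + \ii\bb{Y}$. The Gaussian characteristic function gives
\[
e^{-\bb{d}^{\top}R\bb{d}/2} = \EE\Big[e^{\ii\sum_j t_jY_j/X_j} \,\Big|\, \bb{X}\Big].
\]
Insert this in $g$. Polynomials in $\bb{t}$ are $\nu_{\e}$-integrable, so for fixed $\bb{X}$ the integrals in $\bb{t}$ and $\bb{Y}$ may be interchanged. Now use $\int_0^{\infty} t^{a-1}e^{-st}\,\rd t = \Gamma(a)s^{-a}$ with $s = \e - \ii Y_j/X_j$ and $a \in \{\alpha_j,\alpha_j+1\}$. The result is
\begin{equation}\label{eq:conditional}
\int g\,\rd\nu_{\e} = \EE[\Phi(\bb{Z}) \mid \bb{X}],
\end{equation}
where $\Phi$ is defined on $(\C\setminus\{0\})^n$, using principal powers and $0^{\alpha_j} = 0$, by
\[
\Phi(\bb{x}+\ii\bb{y}) = \bigg(1 + \sum_{(j,k)\in\mathcal{P}} \frac{\alpha_j\alpha_kR_{jk}}{(\e x_j - \ii y_j)(\e x_k - \ii y_k)}\bigg) \prod_j \bigg(\frac{x_j}{\e x_j - \ii y_j}\bigg)^{\alpha_j}.
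\]
The variable $\Phi(\bb{Z})$ is integrable. Indeed, $|\Phi(\bb{z})|$ is at most a constant times $1 + \sum_{\mathcal{P}} |z_jz_k|^{-1}$. For $(j,k) \in \mathcal{P}$, the pair $(Z_j,Z_k)$ has a density on $\C^2$ bounded by a constant times $e^{-(|z_j|^2+|z_k|^2)/4}$, and $|z|^{-1}e^{-|z|^2/4}$ is integrable on $\C$.

\medskip
\emph{Averaging over a circle.} Fix $\bb{z} \in (\C\setminus\{0\})^n$. If $\bb{x} + \ii\bb{y} = e^{\ii\theta}\bb{z}$ and $w = e^{2\ii\theta}$, then $2e^{\ii\theta}x_j$ and $2e^{\ii\theta}(\e x_j - \ii y_j)$ are equal, respectively, to
\[
N_j(w) = \bar{z}_j + wz_j \qquad \text{and} \qquad L_j(w) = (1+\e)\bar{z}_j - (1-\e)wz_j.
\]
Hence $\Phi(e^{\ii\theta}\bb{z}) = H(e^{2\ii\theta})$, where
\begin{equation}\label{eq:H}
H(w) = \bigg(1 + 4w\sum_{(j,k)\in\mathcal{P}} \frac{\alpha_j\alpha_kR_{jk}}{L_j(w)L_k(w)}\bigg) \prod_j \bigg(\frac{N_j(w)}{L_j(w)}\bigg)^{\alpha_j}.
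\end{equation}
No $L_j$ vanishes on the closed unit disc, because $|1-\e| < 1+\e$. For $|w| < 1$,
\[
\Real\frac{L_j(w)}{N_j(w)} = \e + \Real\frac{\bar{z}_j - wz_j}{\bar{z}_j + wz_j} = \e + \frac{(1-|w|^2)|z_j|^2}{|\bar{z}_j + wz_j|^2} > 0,
\]
so $N_j/L_j$ maps the open disc into the open right half-plane. Thus $H$ is holomorphic in the open disc and continuous on its closure. By the mean value property,
\[
\frac{1}{2\pi}\int_0^{2\pi} \Phi(e^{\ii\theta}\bb{z})\,\rd\theta = H(0) = (1+\e)^{-A}.
\]
For each $\theta$, the real and imaginary parts of $e^{\ii\theta}\bb{Z}$ are again independent $\mathcal{N}(\bb{0},R)$ vectors. Taking $\bb{z} = \bb{Z}$ and applying Fubini's theorem therefore gives $\EE[\Phi(\bb{Z})] = (1+\e)^{-A}$. Together with \eqref{eq:conditional}, this proves \eqref{eq:key}.

\medskip
\emph{Conclusion.} By \eqref{eq:key},
\[
\EE\bigg[\int e^{-\|\bb{d}\|^2/2}\,\rd\nu_{\e}\bigg] = (1+\e)^{-A} + \EE\bigg[\int \big(e^{-\|\bb{d}\|^2/2} - g\big)\,\rd\nu_{\e}\bigg].
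\]
Both integrands are nonnegative and do not depend on $\e$. As $\e \downarrow 0$, monotone convergence and \eqref{eq:mixture} yield
\begin{equation}\label{eq:exact}
\EE\bigg[\prod_j \kappa_j|X_j|^{\alpha_j}\bigg] = 1 + \Delta, \qquad
\Delta = \EE\bigg[\int \big(e^{-\|\bb{d}\|^2/2} - g\big)\,\rd\nu_0\bigg].
\end{equation}
By the observation following \eqref{eq:tangent}, $\Delta = 0$ if $R = I$ and $\Delta > 0$ otherwise. In particular, the case $n = 1$ of \eqref{eq:exact} shows that $\kappa_j = 1/\EE[|X_j|^{\alpha_j}]$. The ratio of the two sides of \eqref{eq:GPI} is therefore $1 + \Delta$, which proves both assertions.
\end{proof}

\section{Connection with earlier proofs and with Gaussian ratios}\label{sec:connection}

The representation \eqref{eq:mixture} is taken from Ouimet and Greaves \cite{OG}, and \eqref{eq:tangent} is a pointwise form of their use of Jensen's inequality. The rest of their proof consists of five steps:
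\begin{enumerate}
\item[(a)] solving $\bb{x} - R\,(t_j/x_j)_j = \bb{y}$ in every orthant by convex minimization, and showing that the solutions depend smoothly on $\bb{y}$;
\item[(b)] assembling these solutions, their Jacobians and the principal minors of $R$ into an orthogonal matrix of order $2^n$;
\item[(c)] changing variables on all the branches;
\item[(d)] passing to singular $R$ by approximation;
\item[(e)] proving strictness, by one argument for nonsingular $R$ and another for singular $R$.
\end{enumerate}
Mart\'inez and Ortega-Moreno \cite{MOM2} keep (a) and (c), with the chambers of a hyperplane arrangement in place of the orthants. They replace (b) by an interpolation formula based on the Orlik--Terao theorem, so that approximation is needed only for perfectly correlated pairs.

In Section~\ref{sec:main}, steps (a)--(c) are replaced by a gamma integral and the evaluation of \eqref{eq:H} at $w = 0$. Step (d) disappears because $R$ is never inverted. Step (e) reduces to the strictness of $e^q \geq 1+q$ for $q \neq 0$.

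The link between the two approaches is the pair of identities
\begin{equation}\label{eq:tilt}
\EE\big[e^{-\bb{d}^{\top}R\bb{d}/2}\big] = e^{-\sum_j t_j}, \qquad
\EE\big[d_jd_k\,e^{-\bb{d}^{\top}R\bb{d}/2}\big] = 0 \quad (j \neq k).
\end{equation}
For nonsingular $R$, they follow from (a)--(c); they are implicit in \cite{OG} and explicit in \cite{MOM2}. Formula \eqref{eq:key} is a linear combination of them, integrated in $\bb{t}$.

The first identity in \eqref{eq:tilt} can be rewritten as $\EE[\exp(\ii\sum_j t_jY_j/X_j)] = \exp(-\sum_j t_j)$. It thus says that every convex combination of the ratios $Y_j/X_j$ is standard Cauchy, whatever the correlations. This was conjectured by Drton and Xiao \cite{DX} and proved by Pillai and Meng \cite{PM}; see \cite{Liu} for a recent geometric application. Pillai and Meng separate a common uniform angle from the polar coordinates of the pairs $(X_j,Y_j)$. They then apply a result of Pitman and Williams \cite{PW} on sums of shifted tangents, which is proved by residues. The role of holomorphic maps in preserving Cauchy laws was developed by Letac \cite{Letac}. The treatment of the leading term of $\Phi$ above is an adaptation of these ideas.

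Two observations are added here. First, each cross term $d_jd_k$ contributes a factor $w$ to \eqref{eq:H}, so the average that evaluates the leading term also annihilates the cross terms. Second, the integration in $\bb{t}$ can be done before the averaging. This replaces $1/x_j$ by $\alpha_j/(\e x_j - \ii y_j)$ and moves all poles outside the closed unit disc, so that the ordinary mean value property applies.

\section{Consequences of the proof}\label{sec:consequences}

The applications of Theorem~\ref{thm:GPI}, including \eqref{eq:polarization}, are developed in \cite[Section~4]{OG}. The proof above also gives a formula for the excess in \eqref{eq:GPI} (Corollary~\ref{cor:excess}) and recovers the main intermediate estimate of \cite{OG} (Corollary~\ref{cor:kernel}). In both statements, $\bb{X} \sim \mathcal{N}(\bb{0},R)$ for a possibly singular correlation matrix $R$, and the notation is that of Section~\ref{sec:main}.

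\begin{corollary}[Formula for the excess]\label{cor:excess}
If $|R_{jk}| < 1$ for all $j \neq k$, then
\[
\frac{\EE\big[\prod_j |X_j|^{\alpha_j}\big]}{\prod_j \EE\big[|X_j|^{\alpha_j}\big]}
= 1 + \EE\bigg[\int e^{-\bb{d}^{\top}R\bb{d}/2}\,(e^q - 1 - q)\,\rd\nu_0\bigg].
\]
\end{corollary}

\begin{proof}
Here $\mathcal{P}$ contains every pair $j<k$, so $g = e^{-\bb{d}^{\top}R\bb{d}/2}(1+q)$ in \eqref{eq:exact}.
\end{proof}

Theorem~\ref{thm:GPI} came from letting $\e \downarrow 0$ in \eqref{eq:key}. The next result comes from the opposite limit.

\begin{corollary}[Kernel bound of Ouimet and Greaves]\label{cor:kernel}
For $\bb{c} \in (0,\infty)^n$, let $K(\bb{c}) = \EE[\exp(-\frac{1}{2}\sum_j c_j^2/X_j^2)]$. Then $K(\bb{c}) \geq \exp(-\sum_j c_j)$.
\end{corollary}

\begin{proof}
Take $\alpha_j = \e c_j$. Then $\e^{A}\nu_{\e}$ is the law of a vector $\bb{T}_{\e}$ of independent gamma variables with means $c_j$ and variances $c_j/\e$. By Tonelli's theorem, \eqref{eq:tangent} and \eqref{eq:key},
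\[
\EE[K(\bb{T}_{\e})] \geq (1 + 1/\e)^{-\e\sum_j c_j}.
\]
As $\e \to \infty$, $\bb{T}_{\e}$ tends to $\bb{c}$ in probability. Since $K$ is bounded and continuous, the claim follows.
\end{proof}

\begin{remark}
The product inequality for completely monotone functions of $1/X_j^2$ in \cite[Theorem~D]{MOM2} is deduced there by integrating this kernel bound. It can therefore also be obtained without any analysis of chambers.
\end{remark}

\section*{Statement of AI use}

The argument and the text of this note were produced by an AI system. The proof has not been checked in a proof assistant.

\end{document}
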